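\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

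\title[The wave equation with Dirac damping on a compact graph]{Root vectors of the wave equation with Dirac damping on an arbitrary compact graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation on a compact metric graph with at least one fixed end and a complex Dirac damping at each remaining vertex. A damping is called exceptional if the root vectors are complete but do not form a Riesz basis. We show that the size of the exceptional set is governed by the dimension $r$ of the rational span of the edge lengths. On every graph, the set is empty for $r=1$, is non-empty of measure zero for $r=2$, and has interior points for $r\geq3$. If the lengths are rationally independent and the graph has no dead ends, the set has full measure unless the graph is a string or a star. For stars with arbitrary lengths we determine the set exactly and find the widest strip around the imaginary axis that is always free of it.
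\end{abstract}

\maketitle

\section{Introduction}

A finger resting lightly on a vibrating string was described by Bamberger, Rauch, and Taylor \cite{BRT} through the equation
\begin{equation}\label{string}
u_{tt}-u_{xx}+\alpha\,\delta(x-a)\,u_t=0,\qquad u(0,t)=u(\pi,t)=0 .
\end{equation}
Cox and Henrot \cite{CH} proved that its root vectors form a Riesz basis of the energy space when $a/\pi$ is rational and $0\leq\alpha\neq2$. Complex dampings were later studied by Krej\v ci\v r\'\i k and Royer \cite{KR} on non-compact stars and by Krej\v ci\v r\'\i k and Lipovsk\'y \cite{KL} on the interval.

The basis problem for \eqref{string} was solved by Ku\v cera \cite{Ku}. The root vectors are complete precisely when $\alpha\neq\pm2$. They then form a Riesz basis unless $\alpha$ lies in an explicit exceptional set, which is empty for rational $a/\pi$ and has measure zero otherwise. The same paper shows that an equilateral star with $n$ edges, damped at its centre, has a Riesz basis of eigenvectors for all $\alpha\neq\pm n$.

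Less is known for other networks. A network can be written as a first order system. Under regular boundary conditions, such a system has complete root vectors \cite{MO} and a Riesz basis \emph{with parentheses} \cite{LM}; see also \cite{JKZ,XLL}. Lunyov and Malamud \cite{LM} remove the parentheses when the eigenvalues are asymptotically separated, and decide when this happens for quasi-periodic and certain separated conditions. These results leave open for which networks and dampings the parentheses are needed.

The aim of this paper is to extend the theorem of \cite{Ku} to arbitrary graphs, edge lengths and numbers of dampers. Its two cases turn out to be the first two of a trichotomy. As soon as three edge lengths are rationally independent, the exceptional set contains an open set of dissipative dampings. For independent lengths the failure is usually total. Among trees with fixed leaves, for instance, only strings and centrally damped stars can dissipate energy and retain a Riesz basis.

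We use the scattering and vertex forms of the secular equation \cite{KS}, together with the passage to a torus of phases due to Barra and Gaspard \cite{BG}. The weakly damped modes behind the total failure are analogues of the topological resonances of open graphs \cite{GSS,CT}. Our main task is to decide whether eigenvalues collide on the torus, and whether a collision survives a change of the damping.

Section~\ref{Sec.results} describes the model and states the results. Section~\ref{Sec.general} collects the general properties of the wave operator, which are largely known. The theorems on general graphs are proved in Section~\ref{Sec.basis}, and stars are treated in Section~\ref{Sec.star}.

\section{The model and main results}\label{Sec.results}

\subsection{The wave operator}
Let $\Gamma$ be a compact connected metric graph with edge set $E$ and edge lengths $\ell=(\ell_e)_{e\in E}$. Loops and multiple edges are allowed. We fix a non-empty set of vertices of degree one, the \emph{Dirichlet vertices}. All other vertices are called \emph{inner}. They form a set $V\neq\emptyset$, and $d_v$ denotes the degree of $v\in V$.

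Let $\dot H_0^1(\Gamma)$ be the space of continuous, edgewise $H^1$ functions vanishing at the Dirichlet vertices. We work in $\cH=\dot H^1_0(\Gamma)\times L^2(\Gamma)$ with the norm $\|\psi\|^2=\|\psi_1'\|^2_{L^2}+\|\psi_2\|^2_{L^2}$. For $\alpha\in\C^V$, the wave operator is $A(\alpha)\psi=(\psi_2,\psi_1'')$. Its domain consists of those $\psi\in\dot H^1_0(\Gamma)^2$ for which $\psi_1$ is edgewise $H^2$ and
\begin{equation}\label{vertex}
\sum\partial\psi_1(v)=\alpha_v\psi_2(v),\qquad v\in V .
\end{equation}
The sum runs over the $d_v$ derivatives pointing away from $v$. Equation \eqref{string} corresponds to two edges of lengths $a$ and $\pi-a$.

\subsection{The root vectors}
We say that the root vectors \emph{form a Riesz basis} if $\cH$ has a Riesz basis consisting of root vectors. A damping $\alpha$ is \emph{critical} if $\alpha_v=\pm d_v$ for some $v$. The r\^ole of the degree is familiar from \cite{APR,KR,Ku}, and the sufficiency in the next statement is an instance of the general theory in \cite{MO}.

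\begin{proposition}\label{complete}
The root vectors of $A(\alpha)$ are complete if and only if $\alpha$ is not critical.
\end{proposition}

The \emph{exceptional set} $\cE\subset\C^V$ consists of the non-critical $\alpha$ for which the root vectors do not form a Riesz basis. We define the \emph{rank} of the edge lengths by
\[
r\coloneqq\dim_\Q\operatorname{span}_\Q\{\ell_e\mid e\in E\}.
\]
Our main result holds for every $\Gamma$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item If $r=1$, then $\cE$ is empty.
\item If $r=2$, then $\cE$ is non-empty and has Lebesgue measure zero.
\item If $r\geq3$, then $\cE$ contains a non-empty open subset of $\{\alpha\mid\Re\alpha_v>0\text{ for all }v\}$.
\end{enumerate}
\end{theorem}

Thus the root vectors form a Riesz basis for almost every damping if and only if $r\leq2$. The third case already occurs for a string with two dampers and for a star with three edges.

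More can be said for rationally independent lengths, and hence for almost every $\ell$. We say that $\Gamma$ has \emph{no dead ends} if each edge lies on a simple path joining two distinct Dirichlet vertices. Every tree whose leaves are all Dirichlet has this property. Such a tree is a \emph{string} if all its inner vertices have degree two, and a \emph{star} if it has only one inner vertex.

\begin{theorem}\label{generic}
Let $\Gamma$ have rationally independent edge lengths and no dead ends. The root vectors of $A(\alpha)$ do not form a Riesz basis in either of the following cases:
\begin{enumerate}
\item $\Gamma$ contains a cycle and $\sum_v\Re\alpha_v\neq0$;
\item $\Gamma$ is a tree, $\Re\alpha_v\neq0$ for some $v$, and a vertex other than $v$ has degree at least three.
\end{enumerate}
The set $\cE$ has full measure if and only if $\Gamma$ is neither a string nor a star.
\end{theorem}

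Both cases include a single, arbitrarily weak, positive damper.

\subsection{Stars with arbitrary edge lengths}
For any graph, let $\Theta\subset\R^E$ be the smallest subspace that is spanned by rational vectors and contains $\ell$. It has dimension $r$. Put
\[
\cY\coloneqq\R\ell+\ii\Theta\subset\C^E .
\]
For a star with edge lengths $\ell_1\leq\dots\leq\ell_n$, $n\geq2$, and total length $L$, define
\[
\cC\coloneqq\Big\{-\sum_{j=1}^n\coth y_j\ \Big|\ y\in\cY,\ \ \prod_{j=1}^n\sinh y_j\neq0,\ \ \sum_{j=1}^n\frac{\ell_j}{\sinh^2y_j}=0\Big\}.
\]

\begin{theorem}\label{star}
Let $\Gamma$ be such a star.
\begin{enumerate}
\item The set $\cE$ consists of the non-isolated points of $\cC$ other than $\pm n$. For rationally independent lengths, $\cE=\cC\setminus\{\pm n\}$.
\item The root vectors form a Riesz basis whenever $|\Re\alpha|\leq\sqrt{L/\ell_n}$. In particular, they do so on every star when $|\Re\alpha|\leq1$, and the constant $1$ is optimal.
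\item Let the lengths be rationally independent and put
\[
\alpha_*\coloneqq\min_{s>0}\Big(\tanh(s\ell_1)+\sum_{j=2}^n\coth(s\ell_j)\Big)\in(n-1,n).
\]
If $n=2$, then $\cE\cap\R=\{\pm\alpha_*\}$. If $n\geq3$, then $[\alpha_*-\delta,\alpha_*]\subset\cE$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

For two incommensurate edges, part (1) gives the exceptional set of \cite{Ku}. Part (3) shows that this set contains exactly one positive damping.

\section{General properties of the wave operator}\label{Sec.general}

\subsection{The resolvent}
The equation $A\psi=(f,g)$ amounts to $\psi_2=f$ and
\[
\langle\varphi',\psi_1'\rangle=-\langle\varphi,g\rangle-\sum_v\alpha_v\overline{\varphi(v)}f(v),\qquad\varphi\in\dot H_0^1(\Gamma).
\]
Hence $A$ has a bounded inverse, which is compact by the Rellich theorem. Integration by parts gives $\Re\langle\psi,A\psi\rangle=-\sum_v\Re\alpha_v|\psi_2(v)|^2$. So $A$ is maximal dissipative if all $\Re\alpha_v\geq0$, and skew-adjoint if all $\Re\alpha_v=0$. The time reversal $(\psi_1,\psi_2)\mapsto(\psi_1,-\psi_2)$ makes $A(-\alpha)$ unitarily equivalent to $-A(\alpha)$.

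Orient the edges and embed $\cH$ isometrically in $L^2(\Gamma)^2$ by $\psi\mapsto(\psi_1',\psi_2)$. The orthogonal complement is the finite-dimensional space of pairs $(j,0)$, where $j$ is edgewise constant with zero net flux at every inner vertex. Put $B\coloneqq A\oplus0$. Then $B\phi=(\phi_2',\phi_1')$, where $\phi_1$ is edgewise $H^1$, $\phi_2\in\dot H_0^1(\Gamma)$, and \eqref{vertex} holds with $(\phi_1,\phi_2)$ in place of $(\psi_1',\psi_2)$. Completeness and the Riesz basis property are the same for $A$ and $B$.

Each edge $e$ gives two directed bonds $b,\bar b$ of length $\ell_b=\ell_e$. We parametrize a bond from its origin and set $f_b=(\phi_2\mp\phi_1)/\sqrt2$, with the upper sign if $b$ follows the orientation of $e$. The map $\phi\mapsto f$ is unitary onto $\bigoplus_bL^2(0,\ell_b)$, and $Bf=-f'$. For the bonds $b$ leaving $v\in V$, the vertex conditions read
\begin{equation}\label{bonds}
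f_b(0)+f_{\bar b}(\ell_b)=\sqrt2\,\phi_2(v),\qquad\sum_bf_b(0)=\frac{d_v-\alpha_v}{\sqrt2}\,\phi_2(v).
\end{equation}
At a Dirichlet vertex only the first condition is imposed, with zero right-hand side.

Let $\alpha$ be non-critical. Let $R$ be the permutation matrix of $b\mapsto\bar b$, and put $O_{vb}=1$ if $b$ leaves $v\in V$ and $O_{vb}=0$ otherwise. Then the vertex conditions become $(f_b(0))_b=S(f_b(\ell_b))_b$, where
\[
S=\big(2O^T\diag(d_v+\alpha_v)^{-1}O-I\big)R .
\]
The first factor is a normal matrix with eigenvalues $-1$ and $(d_v-\alpha_v)/(d_v+\alpha_v)$. Hence $S$ is invertible, and it is unitary if $\alpha\in(\ii\R)^V$.

For $y\in\C^E$, let $Y$ be the diagonal matrix with the entry $y_e$ on both bonds of $e$, and set $G(y)\coloneqq I-S\ee^{-Y}$. Solving $f'+\lambda f=h$ on each bond, we find
\begin{equation}\label{resolvent}
\big((\lambda-B)^{-1}h\big)_b(x)=\ee^{-\lambda x}\big(G(\lambda\ell)^{-1}S\hat h(\lambda)\big)_b+\int_0^x\ee^{-\lambda(x-t)}h_b(t)\,\dd t,
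\end{equation}
where $\hat h_b(\lambda)=\int_0^{\ell_b}\ee^{-\lambda(\ell_b-t)}h_b(t)\,\dd t$. The eigenvectors of $B$ are $\ee^{-\lambda x}c$ with $0\neq c\in\ker G(\lambda\ell)$.

Since $S$ is invertible, there is $\sigma>0$, locally uniform in $\alpha$, such that $\|G(\lambda\ell+\ii\theta)^{-1}\|\leq2$ for $|\Re\lambda|\geq\sigma$ and $\theta\in\R^E$. Formula \eqref{resolvent} in the right half-plane and time reversal give
\begin{equation}\label{outside}
\|(\lambda-B)^{-1}\|\leq C/|\Re\lambda|,\qquad|\Re\lambda|\geq\sigma .
\end{equation}

\subsection{The characteristic function}
The eigenvalues of $B$ are the zeros of $F(\lambda\ell)$, where $F(y)\coloneqq\det G(y)$. When all $\sinh y_e\neq0$, put $K=(I+R\ee^{-Y})^{-1}$. Then $2K-I=\coth Y-R(\sinh Y)^{-1}$. The symmetric matrix $M(y)\coloneqq O(2K-I)O^T$ therefore has the quadratic form
\begin{equation}\label{Mform}
u^TM(y)u=\sum_{e\in E}\Big(\frac{(u_{e+}-u_{e-})^2}{\sinh y_e}+(u_{e+}^2+u_{e-}^2)\tanh\frac{y_e}2\Big).
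\end{equation}
Here $e+$ and $e-$ are the head and the tail of $e$, and $u=0$ at the Dirichlet vertices.

We also write $\alpha$ for $\diag(\alpha_v)$. We have $OO^T=\diag(d_v)$ and
\[
G=K^{-1}-2O^T\diag(d_v+\alpha_v)^{-1}OR\ee^{-Y}.
\]
The Sylvester and Woodbury identities yield
\begin{gather}
F=\prod_e(1-\ee^{-2y_e})\prod_v(d_v+\alpha_v)^{-1}\,\det(M+\alpha),\label{FM}\\
G^{-1}=K+2KO^T(M+\alpha)^{-1}O(I-K).\label{GM}
\end{gather}

\subsection{The Riesz projections}
Let $P_\lambda$ be the Riesz projection of $B$ at an eigenvalue $\lambda$. The next lemma is a form of the known basis property with parentheses \cite{LM}. We include a short proof.

\begin{lemma}\label{projections}
Let $\alpha$ be non-critical. Then the root vectors are complete. They form a Riesz basis if and only if $\sup_\lambda\|P_\lambda\|<\infty$.
\end{lemma}

\begin{proof}
The functions $\lambda\mapsto F(\lambda\ell+\ii\theta)$, $\theta\in\R^E$, form a compact family of non-zero entire functions, invariant under vertical translations. By compactness and Hurwitz's theorem, we can choose $t_k\in[k,k+\frac12]$, $k\in\Z$, such that the rectangles $\mathcal R_k=[-\sigma,\sigma]+\ii[t_k,t_{k+1}]$ contain a bounded number of zeros of $F(\lambda\ell)$, counted with multiplicity, and $G(\lambda\ell)^{-1}$ is uniformly bounded on their boundaries.

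If $g$ is orthogonal to all root vectors, then $\langle g,(\lambda-B)^{-1}h\rangle$ is entire for each $h$. It is bounded by \eqref{resolvent}, \eqref{outside} and the maximum principle. By Liouville's theorem and \eqref{outside} it vanishes, so $g=0$.

The sub-mean value inequality and Plancherel's theorem on vertical lines give
\[
\sum_k\max_{\mathcal R_k}|\hat h|^2\leq C\|h\|^2,
\]
and likewise for $\int\overline{g_b(x)}\ee^{-\lambda x}\,\dd x$. Let $Q_k$ be the Riesz projection for $\mathcal R_k$. Integrating \eqref{resolvent} over $\partial\mathcal R_k$, we obtain $\sum_k|\langle g,Q_kh\rangle|\leq C\|g\|\|h\|$. So all finite sums $\sum\pm Q_k$ are uniformly bounded. Averaging over the signs gives $\|h\|^2\asymp\sum_k\|Q_kh\|^2$ on the span of the root vectors.

If the $P_\lambda$ are uniformly bounded, then $\|Q_kh\|^2\asymp\sum_{\lambda\in\mathcal R_k}\|P_\lambda h\|^2$. Orthonormal bases of the root subspaces then combine into a Riesz basis. Conversely, for a Riesz basis of root vectors the $P_\lambda$ are coordinate projections, and so they are uniformly bounded.
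\end{proof}

\begin{proof}[Proof of Proposition~\ref{complete}]
By Lemma~\ref{projections} and time reversal, it remains to consider $\alpha_v=d_v$. Let $f$ be a root vector. Applying \eqref{bonds} to all $B^kf$ shows that the entire function $\sum_bf_b(x)$, summed over the bonds leaving $v$, vanishes to infinite order at $0$. So this sum vanishes on $(0,\min\ell_e)$ for every element of the closed span of the root vectors. It does not vanish for $\psi=(0,1)$.
\end{proof}

\section{Basis of root vectors}\label{Sec.basis}

From now on $\alpha$ is non-critical, and $\partial_\tau$ denotes the derivative in $y$ in the direction $\tau$. Put
\[
\cZ\coloneqq\{y\in\cY\mid F(y)=0\}.
\]
This set is compact modulo the periods $2\pi\ii(\Z^E\cap\Theta)$. By Kronecker's theorem, the line $\C\ell$ is dense in $\cY$ modulo the periods.

For $y\in\cZ$, let $\Pi(y)$ be the list of coefficients of the principal part of $G(y+\lambda\ell)^{-1}$ at $\lambda=0$. Its length is bounded. By \eqref{resolvent}, Lemma~\ref{projections} and compactness,
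\begin{equation}\label{sufficient}
\Pi\text{ is locally bounded on }\cZ\quad\Longrightarrow\quad\alpha\notin\cE .
\end{equation}
We say that $y^0\in\cZ$ \emph{splits} if there are $y^k\to y^0$ and $0\neq\lambda_k\to0$ such that both $y^k$ and $y^k+\lambda_k\ell$ lie in $\cZ$. This forces $\partial_\ell F(y^0)=0$. If $y^0$ does not split, Cauchy's formula on a fixed small circle shows that $\Pi$ is bounded near $y^0$.

\subsection{Rank one and two}
If $r=1$, then $\cY=\C\ell$ and $\cZ$ is discrete. No point splits, and Theorem~\ref{main}(1) follows from \eqref{sufficient}.

\begin{proposition}\label{null}
If $r=2$, then $\cE$ has measure zero.
\end{proposition}

\begin{proof}
Choose a basis $k^1,k^2\in\Z^E$ of $\Theta$. Then $\ell=\omega_1k^1+\omega_2k^2$ with $\omega_1/\omega_2\notin\Q$. For $y=x_1k^1+x_2k^2$ put $z_j=\ee^{x_j}$. Then $\partial_\ell$ becomes $D=\omega_1z_1\partial_{z_1}+\omega_2z_2\partial_{z_2}$, and the points of $\cY$ satisfy
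\begin{equation}\label{modulus}
\omega_2\log|z_1|=\omega_1\log|z_2| .
\end{equation}
The function $F$ is a Laurent polynomial in $z$ over the field $\C(\alpha)$. Let $f$ be the product of its distinct irreducible factors, so that $f\mid F\mid f^\kappa$ for some $\kappa$.

The Laurent polynomials $f$ and $Df$ are coprime. Indeed, a common irreducible factor $h$ would divide $Dh$. Comparing Newton polygons gives $Dh=ch$ with $c$ independent of $z$. Distinct monomials belong to distinct eigenvalues of $D$, so $h$ would be a monomial, which is a unit.

Consequently, there is a non-empty Zariski open set $\Omega$ of non-critical dampings with two properties. The coefficients of $f$, $F/f$ and $f^\kappa/F$ are holomorphic on $\Omega$. The common zeros of $f$ and $Df$ in $(\C\setminus\{0\})^2$ are given, locally on $\Omega$, by finitely many holomorphic algebraic functions $z(\alpha)$. Only these zeros can split.

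\emph{Zeros that depend on $\alpha$.} Suppose that $z(\alpha)$ is non-constant on a ball and satisfies \eqref{modulus} identically. Then $\omega_2\,\dd z_1/z_1=\omega_1\,\dd z_2/z_2$. After restriction to a suitable complex line, $z_1$ and $z_2$ extend to non-constant meromorphic functions on a compact Riemann surface. Taking residues at a zero of $z_1$ gives $\omega_1/\omega_2\in\Q$, a contradiction. By real analyticity, a non-constant $z(\alpha)$ thus satisfies \eqref{modulus} only on a null set.

\emph{Zeros that do not depend on $\alpha$.} There are finitely many of these. Suppose that one of them corresponds to $y^*\in\cY$. By \eqref{sufficient}, it suffices to show that $\Pi$ is bounded near $y^*$ for almost all $\alpha$. We do so by analytic continuation from the skew-adjoint case.

If $\alpha\in(\ii\R)^V$, then $S$ is unitary. Hence $\cZ\subset\ii\Theta$, and
\[
\|G(y+\lambda\ell)^{-1}\|\leq(1-\ee^{-\lambda\min\ell_e})^{-1},\qquad y\in\cZ,\quad\lambda>0 .
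\]
So all poles are simple and $\Pi$ is bounded on $\cZ$ for such $\alpha$.

Fix $\tau\in\Theta\setminus\R\ell$ and consider $f$ at $y^*+\lambda\ell+\ii t\tau$ for small $\lambda,t\in\C$. The points of $\cY$ correspond to real $t$. After shrinking $\Omega$, the order $q$ of the zero $\lambda=0$ at $t=0$ does not depend on $\alpha$. For small $t$ there are $q$ small zeros $\lambda_j(t,\alpha)$. Their discriminant is holomorphic near $\{0\}\times\Omega$. It is not identically zero, because the common zeros of $f$ and $Df$ are isolated. Write it as $t^\nu\Delta(t,\alpha)$ with $\Delta(0,\cdot)\not\equiv0$. The set
\[
\Omega'=\{\alpha\in\Omega\mid\Delta(0,\alpha)\neq0\}
\]
is open and connected, has full measure, and meets $(\ii\R)^V$.

Locally uniformly on $\Omega'$, the zeros $\lambda_j$ are at least $c|t|^\nu$ apart. Fix one matrix entry of one coefficient of the principal part of $G^{-1}$, and let $\pi_j(t,\alpha)$ be its value at $\lambda_j$. By Cauchy's formula, $\pi_j$ is locally holomorphic for $t\neq0$. Since $|F|\geq c|f|^\kappa$, it is $O(|t|^{-C})$ for some $C$. The elementary symmetric functions of $\pi_1,\dots,\pi_q$ are single-valued. They therefore have at most a pole at $t=0$, with Laurent coefficients holomorphic on $\Omega'$.

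For $\alpha\in\Omega'\cap(\ii\R)^V$ these functions are bounded for real $t$, so the coefficients of the negative powers of $t$ vanish. By the identity theorem, they vanish on all of $\Omega'$. Hence the $\pi_j$ stay bounded as $t\to0$ for every $\alpha\in\Omega'$, as required.
\end{proof}

\subsection{An obstruction to the basis property}
Let $\Phi$ be holomorphic near $y\in\cY$. We call $y$ a \emph{fold} of $\Phi$ if
\begin{itemize}
\item the function $\lambda\mapsto\Phi(y+\lambda\ell)$ has a zero of finite order at least two at $0$, and
\item the real-linear map $\Theta\ni\tau\mapsto\partial_\tau\Phi(y)\in\C$ is non-zero.
\end{itemize}
The fold is \emph{stable} if this map is onto. Both notions are unchanged when $\Phi$ is multiplied by a non-vanishing holomorphic function.

\begin{lemma}\label{obstruction}
If the root vectors form a Riesz basis, then there is $C$ such that
\begin{equation}\label{gradient}
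|\partial_\tau F(y)|\leq C|\tau|\,|\partial_\ell F(y)|,\qquad y\in\cZ,\quad\tau\in\Theta .
\end{equation}
In particular, $\alpha\in\cE$ whenever $F$ has a fold.
\end{lemma}

\begin{proof}
At a simple zero $\lambda$ of $F(\lambda\ell)$, formula \eqref{resolvent} and the bound $|\Re\lambda|\leq\sigma$ give
\[
\|P_\lambda\|\asymp\|\adj G(\lambda\ell)\|/|\partial_\ell F(\lambda\ell)| .
\]
Since $\partial_\tau F=\tr(\adj G\,\partial_\tau G)$, Lemma~\ref{projections} yields \eqref{gradient} at $y=\lambda\ell$. By the theorems of Kronecker and Hurwitz, every $y\in\cZ$ with $\partial_\ell F(y)\neq0$ is a limit of such points modulo the periods. So \eqref{gradient} holds there too.

Now let $y\in\cZ$ be arbitrary. We may assume that $\partial_\tau F(y)\neq0$. Near the origin, the solutions of $F(y+\lambda\ell+\ii t\tau)=0$ form a graph $t=h(\lambda)$, with $h$ holomorphic and non-constant. As $h$ is open, there are $0\neq\lambda_k\to0$ with $h(\lambda_k)$ real, and $h'(\lambda_k)\neq0$ for large $k$. The corresponding points lie in $\cZ$, tend to $y$, and satisfy $\partial_\ell F=-\ii h'\partial_\tau F\neq0$. Thus \eqref{gradient} follows by continuity.
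\end{proof}

\begin{lemma}\label{stability}
Let $y$ be a stable fold of $\Phi$. Then every holomorphic function sufficiently close to $\Phi$, uniformly on a fixed neighbourhood of $y$, has a stable fold near $y$. In particular, $\alpha$ is an interior point of $\cE$ whenever $F$ has a stable fold.
\end{lemma}

\begin{proof}
Let $q\geq2$ be the order of the zero. Choose $\tau_1,\tau_2\in\Theta$ such that $\partial_{\tau_1}\Phi(y)$ and $\partial_{\tau_2}\Phi(y)$ are independent over $\R$. Consider the map
\[
\C\times\R^2\ni(\lambda,t)\longmapsto(\Phi,\partial_\ell\Phi)(y+\lambda\ell+\ii t_1\tau_1+\ii t_2\tau_2)\in\C^2 .
\]
The pair $(\lambda,\Phi)$ is a smooth coordinate system near the origin. On the surface $\Phi=0$ we have $t=O(|\lambda|^q)$, and hence $\partial_\ell\Phi=c\lambda^{q-1}+O(|\lambda|^q)$ with $c\neq0$. The origin is thus an isolated zero of the map, of local degree $\pm(q-1)\neq0$. So a zero persists under small perturbations. Finiteness of the order and surjectivity are open conditions.
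\end{proof}

\subsection{Construction of exceptional dampings}
For $J\subset E$, let $r(J)$ be the rank of the lengths of the edges in $J$. The projection of $\Theta$ to $\R^J$ has dimension $r(J)$. In particular, the coordinates of $\theta\in\Theta$ on two incommensurate edges can be prescribed freely.

Let $E_v$ be the set of edges at $v\in V$. By \eqref{Mform},
\[
m_v(y)\coloneqq M_{vv}(y)=\sum_{e\in E_v}\mu_e(y_e),\qquad
\mu_e(z)=\begin{cases}2\tanh(z/2)&\text{if $e$ is a loop},\\ \coth z&\text{otherwise}.\end{cases}
\]
The poles of $\mu_e$ are simple and imaginary, with residue $c_e\in\{1,4\}$. On the rest of the imaginary axis, $\mu_e'>0$. Folds appear when two poles come close to each other.

\begin{lemma}\label{collision}
Let $\theta\in\Theta$, and suppose that the set $J=\{e\in E_v\mid\ii\theta_e\text{ is a pole of }\mu_e\}$ contains two incommensurate edges. Then there are $\tau\in\Theta$, numbers $\lambda_0,g_0$ with negative real parts, and, for small $\eps>0$, points
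\[
y^\eps=\ii\theta+\eps(\lambda_\eps\ell+\ii\tau)\in\cY
\]
such that $\partial_\ell m_v(y^\eps)=0$ and, as $\eps\to0$,
\[
\lambda_\eps\to\lambda_0,\qquad\eps\,m_v(y^\eps)\to g_0,\qquad\eps^2\partial_\tau m_v(y^\eps)\to\ii g_0 .
\]
In particular, for small $\eps$ the point $y^\eps$ is a fold of $m_v+\alpha_v$ for some $\alpha_v$ with $\Re\alpha_v>d_v$.
\end{lemma}

\begin{proof}
Locally uniformly where the denominators do not vanish,
\[
\eps\,m_v(\ii\theta+\eps\eta)\to g(\eta)\coloneqq\sum_{e\in J}c_e/\eta_e .
\]
Choose $\tau\in\Theta$ such that $\tau_e/\ell_e$ is not constant on $J$. The rational function $\lambda\mapsto g(\lambda\ell+\ii\tau)$ then has $k\geq2$ poles, all imaginary, simple and with positive residues. Its derivative has $2k-2$ finite zeros. They are symmetric about the imaginary axis, on which the derivative is positive. So one of them, $\lambda_0$, has a negative real part.

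Put $\eta=\lambda_0\ell+\ii\tau$ and $g_0=g(\eta)$. Then $\Re g_0<0$. Euler's identity $\lambda_0\partial_\ell g+\ii\partial_\tau g=-g$ at $\eta$ gives $\partial_\tau g(\eta)=\ii g_0$. Hurwitz's theorem provides $\lambda_\eps$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Let $r\geq2$. Since $\Gamma$ is connected, two incommensurate edges meet at some $v\in V$. Lemma~\ref{collision} gives a fold $y^0=y^\eps$ of $m_v+\alpha_v$, with $\Re y^0=s\ell$ and $s<0$. Near $y^0$, the functions $F$ and $\det(M+\alpha)$ have the same folds by \eqref{FM}.

Let $v\in W\subset V$ and let $M_W$ be the corresponding principal submatrix of $M$. Set $\alpha_w=1/\beta$ for $w\in W\setminus\{v\}$, where $\beta\to0$ along a ray in the open right half-plane. By the Schur complement formula, $\det(M_W+\alpha)$ is near $y^0$ a non-vanishing multiple of
\[
\tilde m(y)+\alpha_v,\qquad\tilde m=m_v+O(\beta).
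\]
By Hurwitz's theorem, $\partial_\ell\tilde m$ has zeros $y_\beta\to y^0$ on the line $y^0+\C\ell$. If we reset $\alpha_v=-\tilde m(y_\beta)$, then for small $\beta$ the point $y_\beta$ is a fold of $\det(M_W+\alpha)$, and $\Re\alpha_w>d_w$ for all $w\in W$. Taking $W=V$ shows that $\cE\neq\emptyset$. Together with Proposition~\ref{null}, this proves (2).

For (3), it suffices to make such a fold stable for some $W$. Indeed,
\[
\det(M+\alpha)\prod_{w\notin W}\alpha_w^{-1}\longrightarrow\det(M_W+\alpha)
\]
as the remaining dampings tend to $+\infty$, and Lemma~\ref{stability} applies. Let $r\geq3$. We distinguish two cases.

\emph{Case 1: $r(E_v)\geq3$ for some $v$.} The non-negative vectors in the projection of $\Theta$ to $\R^{E_v}$ form a pointed polyhedral cone of dimension $r(E_v)$. Let $p\in\Theta$ project to a generator of an extreme ray. The edges of $E_v$ with $p_e=0$ have rank $r(E_v)-1\geq2$. Choose $\theta\in\Theta$ that places two incommensurate edges among them at poles. After adding a multiple of $p$ to $\theta$, no edge of $E_v$ with $p_e>0$ is at a pole. At the points of Lemma~\ref{collision} we then have
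\[
\partial_pm_v(y^\eps)\to\sum_{e\in E_v,\ p_e>0}p_e\,\mu_e'(\ii\theta_e)>0,\qquad\eps^2\partial_\tau m_v(y^\eps)\to\ii g_0\notin\R .
\]
So the fold is stable for small $\eps$, with $W=\{v\}$.

\emph{Case 2: $r(E_v)\leq2$ for all $v$.} For distinct adjacent $w,w'\in V$ we have $M_{ww'}=-\sum_e1/\sinh y_e$, summed over the edges joining them. We first choose $v$ and $y^0=y^\eps$ so that none of these entries vanishes at $y^0$.

If the edges other than loops are not all commensurate, two incommensurate ones meet at some $v$, and we take $\theta=0$ in Lemma~\ref{collision}. Then $\eps M_{ww'}(y^\eps)$ tends to $-\sum_e(\lambda_0\ell_e+\ii\tau_e)^{-1}$, which has a positive real part. If they are all commensurate, take any admissible $v$ and $\theta$. On these edges $\theta$ and $\tau$ are multiples of $\ell$. So $M_{ww'}(y^\eps)$ is the value of the non-zero meromorphic function $-\sum_e1/\sinh(z\ell_e)$ at a point $z_\eps$ with $\Re z_\eps<0$, and $z_\eps$ converges to an imaginary number. This value is non-zero for small $\eps$.

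Since $r>r(E_v)$, some $p\in\Theta\setminus\{0\}$ vanishes on $E_v$. Let $v=w_0,w_1,\dots,w_k$ be a path with the fewest edges from $v$ to an inner vertex incident to an edge with $p_e\neq0$. Then $k\geq1$. For $W=\{w_0,\dots,w_k\}$ the matrix $M_W$ is tridiagonal, and only the last diagonal entry of $\partial_pM_W$ can be non-zero.

The meromorphic function $t\mapsto m_{w_k}(y^0+\ii tp)$ is not constant. Indeed, an edge with $p_e\neq0$ contributes poles on the line $\Im t=s\ell_e/p_e$, with residues $c_e/(\ii p_e)$. Coinciding poles come from numbers $p_e$ of the same sign, so they do not cancel. Replacing $y^0$ by $y^0+\ii tp$ for a suitable real $t$, we may thus assume that $\partial_pm_{w_k}(y^0)\neq0$. This affects no other entry of $M_W$.

Let $u\in\C^W$ be the vector with $u_{w_0}=1$ that is annihilated by the last $k$ rows of $M_W+\alpha$. Then
\[
u_{w_k}=(-\beta)^k\prod_{j=1}^kM_{w_{j-1}w_j}\,\big(1+O(\beta)\big),\qquad
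\partial_p\tilde m=u^T(\partial_pM_W)u=u_{w_k}^2\,\partial_pm_{w_k}.
\]
At $y_\beta$ we obtain $\partial_p\tilde m/\partial_\tau\tilde m=\beta^{2k}(c+o(1))$ with $c\neq0$. Choose the ray so that $c\beta^{2k}\notin\R$. Then the fold $y_\beta$ is stable for small $\beta$.
\end{proof}

\subsection{Rationally independent lengths}
Now $\Theta=\R^E$. Let $\hat\Gamma$ be the graph obtained from $\Gamma$ by merging all Dirichlet vertices into one vertex $o$.

\begin{proposition}\label{threepaths}
Let the edge lengths be rationally independent. Suppose that a connected spanning subgraph $\Gamma'$ of $\hat\Gamma$ consists of three internally disjoint paths $\gamma_1,\gamma_2,\gamma_3$ between two distinct vertices, with trees attached. Let $x$ be an interior vertex of $\gamma_1$, and let $X\subset V$ be the set of vertices cut off from $o$ in $\Gamma'$ by removing the two edges of $\gamma_1$ at $x$. If $\sum_{v\in X}\Re\alpha_v\neq0$, then the root vectors do not form a Riesz basis.
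\end{proposition}

\begin{proof}
We magnify $F$ near a point where two undamped modes live on the three paths, and show that the limit has a fold.

\emph{Step 1: the limit.} Orient the three paths in the same direction. Let $E'$ be the edge set of $\Gamma'$, and define the $V\times E'$ matrix $N$ by $(N^Tu)_e=u_{e+}-u_{e-}$ with $u_o=0$. Then $N^T$ is injective. The kernel of $N$ consists of the flows $j$ that equal a constant $j_i$ on each $\gamma_i$ and vanish elsewhere, with $j_1+j_2+j_3=0$.

Let $y^*_e=0$ for $e\in E'$ and $y^*_e=\ii\pi/2$ otherwise. Put $\Sigma=\diag(\sinh y_e)_{e\in E'}$. By \eqref{Mform}, $M=T+N\Sigma^{-1}N^T$, where $T(y)$ is holomorphic near $y^*$ and $T(y^*)$ has imaginary entries. By \eqref{FM}, $F$ is near $y^*$ a non-vanishing multiple of the determinant of the symmetric matrix
\[
\cN(y)=\begin{pmatrix}T(y)+\alpha&N\\ N^T&-\Sigma\end{pmatrix}.
\]
The kernel of $\cN(y^*)$ is $\{0\}\oplus\ker N$, which is spanned by real vectors. So $\cN(y^*)=0\oplus\cN_1$, with $\cN_1$ invertible on the orthogonal complement of the kernel.

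Let $\chi$ be the indicator of $X$, and let $\eta=N^T\chi$, extended by zero to $E$. It equals $1$ and $-1$ on the two edges of $\gamma_1$ at $x$ and vanishes elsewhere. Hence $(\eta_ej_e)_e=j_1\eta$ and $\sum_e\eta_ej_e^2=0$ for $j\in\ker N$. Put
\[
a\coloneqq\chi^T\big(T(y^*)+\alpha\big)\chi,\qquad\text{so that}\qquad\Re a=\sum_{v\in X}\Re\alpha_v\neq0 .
\]
As $N$ is onto, there is $j'$ with $Nj'=-(T(y^*)+\alpha)\chi$. Then $\cN(y^*)(\chi,j')=(0,\eta)$, and therefore
\[
(0,\eta)^T\cN_1^{-1}(0,\eta)=\eta^Tj'=-a .
\]

Substitute $y=y^*+\ii\eps\eta+\eps^2\xi$ with $\eps>0$. Note that $y\in\cY$ whenever $\xi\in\cY$. For $j\in\ker N$ we have $\cN(y)(0,j)=-\ii\eps j_1(0,\eta)+O(\eps^2)$. The Schur complement of $\cN(y)$ on the kernel of $\cN(y^*)$ is thus the quadratic form
\[
-\eps^2\sum_e\xi_ej_e^2-(-\ii\eps j_1)^2(-a)+O(\eps^3)=-\eps^2\sum_{i=1}^3Z_ij_i^2+O(\eps^3),
\]
where $Z_i=\sum_{e\in\gamma_i}\xi_e+a\delta_{i1}$. Taking its determinant in the coordinates $j_1,j_2$, we find non-vanishing holomorphic multiples $\Psi_\eps(\xi)$ of $F(y)$ such that, locally uniformly in $\xi$,
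\[
\Psi_\eps(\xi)\to\Psi(\xi)\coloneqq Z_1Z_2+Z_1Z_3+Z_2Z_3 .
\]

\emph{Step 2: a fold of $\Psi$.} Let $L_i$ be the length of $\gamma_i$. Choose $j\in\C^3\setminus\{0\}$ with
\[
\sum_ij_i=0,\qquad\sum_iL_ij_i^2=0 .
\]
No $j_i$ vanishes, and $j$ is not a multiple of a real vector. The real-linear map
\[
\C\times\R\ni(\kappa,s)\longmapsto\big(\Re(\kappa/j_i)-sL_i\big)_{i=1}^3\in\R^3
\]
is injective. Indeed, if the image is zero, multiplying its entries by $|j_i|^2$ and adding gives $s=0$. Then all $\kappa/j_i$ are imaginary, which forces $\kappa=0$.

So the map takes the value $(\Re a,0,0)$ at some $(\kappa,s)$, and $\kappa\neq0$ because $\Re a\neq0$. Since $\Theta=\R^E$, we can choose $\xi^0=s\ell+\ii\theta\in\cY$ with $Z_i=\kappa/j_i$ for all $i$. At this point $\Psi=0$ and $\partial\Psi/\partial Z_i=cj_i^2$, where $c=-Z_1Z_2Z_3/\kappa^2\neq0$. Hence $\partial_\ell\Psi(\xi^0)=c\sum_iL_ij_i^2=0$, while the gradient of $\Psi$ is non-zero.

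The function $\Psi(\xi^0+\lambda\ell)$ is a polynomial of degree two in $\lambda$. By Hurwitz's theorem, $\Psi_\eps$ has zeros on the line $\xi^0+\C\ell\subset\cY$ that tend to $\xi^0$. If the root vectors formed a Riesz basis, then \eqref{gradient} would hold for $\Psi_\eps$ at these zeros, with $C$ independent of $\eps$. In the limit the gradient of $\Psi$ at $\xi^0$ would vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
For critical $\alpha$ there is no Riesz basis by Proposition~\ref{complete}, so let $\alpha$ be non-critical. Since $\Gamma$ has no dead ends, $\hat\Gamma$ has no loops and each of its vertices lies on a cycle through $o$. Moreover, $\hat\Gamma-o$ is connected. So $\hat\Gamma$ has no cut vertex.

Take $x=o$ in case (1) and $x=v$ in case (2). Then $\hat\Gamma-x$ contains a cycle. In case (2), it is formed by two paths from the branching vertex to leaves, in branches that avoid $v$. By Menger's theorem, $x$ is joined to this cycle by two paths that share only $x$ and meet the cycle only at their ends. Together they form $\gamma_1$, and the two arcs of the cycle are $\gamma_2$ and $\gamma_3$. Since $\hat\Gamma-x$ is connected, we obtain $\Gamma'$ by attaching trees that avoid $x$. Then $X=V$ in case (1) and $X=\{v\}$ in case (2), and Proposition~\ref{threepaths} applies.

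If $\Gamma$ is neither a string nor a star, one of the two cases holds for almost every $\alpha$. For a string and $\alpha=0$ we have $F=1-\exp(-2\sum_ey_e)$, so $\partial_\ell F\neq0$ on $\cZ$. By compactness this remains true for small $\alpha$, and $\cE$ misses a neighbourhood of $0$ by \eqref{sufficient}. For a star the same conclusion follows from Theorem~\ref{star}(2), which we prove next.
\end{proof}

\section{Compact star graphs}\label{Sec.star}

This section proves Theorem~\ref{star}. For a star, $M$ is the scalar function $m(y)=\sum_jw_j$, where $w_j=\coth y_j$, and
\[
\partial_\ell m=\sum_j\ell_j(1-w_j^2)=-\sum_j\frac{\ell_j}{\sinh^2y_j}.
\]
For $y=s\ell+\ii\theta$ we have
\begin{equation}\label{realpart}
\Re w_j=\frac{\sinh(2s\ell_j)}{2|\sinh y_j|^2}.
\end{equation}
These numbers all have the sign of $s$. So if $y\in\cY$ and $m(y)=-\alpha$, then $\sum_j|\Re w_j|=|\Re\alpha|$ and
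\begin{equation}\label{coercive}
\Re\partial_\ell m(y)\geq L+\sum_j\ell_j(\Im w_j)^2-\ell_n(\Re\alpha)^2 .
\end{equation}
The inequality is strict if $\Re\alpha\neq0$, because $n\geq2$. In particular,
\begin{equation}\label{strip}
|\Re\alpha|>\sqrt{L/\ell_n}\qquad\text{for all }\alpha\in\cC .
\end{equation}

\subsection{The exceptional set}
An imaginary $\alpha$ lies neither in $\cC$ nor in $\cE$. So let $\Re\alpha\neq0$ and $\alpha\neq\pm n$. We show that each of the conditions ``$\alpha\in\cE$'' and ``$\alpha$ is a non-isolated point of $\cC$'' is equivalent to the following:
\begin{equation}\label{splitting}
\text{some }y^0\in\cZ\text{ with all }\sinh y_j^0\neq0\text{ splits.}
\end{equation}

Suppose that $\alpha\in\cE$, and take eigenvalues $\lambda_k$ with $\|P_{\lambda_k}\|\to\infty$. One of $\pm B$ is maximal dissipative, so $\|P_\lambda\|\leq1$ for imaginary eigenvalues. We may thus assume that $\Re\lambda_k\neq0$, so that $m(\lambda_k\ell)=-\alpha$. If $\max_j|w_j|$ is sufficiently large at such an eigenvalue $\lambda$, then the zero is simple by \eqref{coercive}. In that case \eqref{resolvent}, \eqref{GM} and \eqref{coercive} give
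\[
\|P_\lambda\|\leq C\,\frac{1+\max_j|w_j|^2}{|\partial_\ell m|}\leq C' .
\]
So the $w_j$ are bounded along our sequence. Modulo the periods, a subsequence of $\lambda_k\ell$ converges to some $y^0\in\cZ$ with all $\sinh y^0_j\neq0$. Since $\Pi$ is unbounded near $y^0$, this point splits.

Conversely, assume \eqref{splitting}. By the theorems of Kronecker and Hurwitz, there are eigenvalues $\lambda_k\neq\lambda_k'$ such that $\lambda_k-\lambda_k'\to0$ and $\lambda_k\ell\to y^0$ modulo the periods. Since $GKO^T=(n+\alpha)^{-1}(m+\alpha)O^T$, corresponding eigenvectors $f_k,f_k'$ are given by $\ee^{-\lambda x}K(\lambda\ell)O^T$. Their norms are bounded below and $\|f_k-f_k'\|\to0$. As $P_{\lambda_k}(f_k-f_k')=f_k$, the projections are unbounded and $\alpha\in\cE$.

Next, let $y^0\in\cY$ and suppose that $m(y^0+\lambda\ell)+\alpha$ has a zero of order $q$ at $\lambda=0$. For $y$ near $y^0$, the function $m(y+\lambda\ell)+\alpha$ has $q$ small zeros and $q-1$ small critical points. If exactly $k$ of the zeros are distinct, then exactly $q-k$ of the critical points are zeros. Hence $y^0$ splits if and only if it is a limit of points of $\cY$ at which $\partial_\ell m=0$ and $m\neq-\alpha$. In particular, \eqref{splitting} implies that $\alpha$ is a non-isolated point of $\cC$.

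Finally, let $\alpha_k\in\cC\setminus\{\alpha\}$ tend to $\alpha$, and let $y^k\in\cY$ be corresponding points. Their real parts are bounded, because $\sigma$ is locally uniform in $\alpha$. The numbers $w_j$ are bounded by \eqref{coercive}. So a subsequence converges, modulo the periods, to a point $y^0$ that satisfies \eqref{splitting}.

If the lengths are rationally independent, then $\Theta=\R^n$ and $\partial m/\partial y_1\neq0$. Every point of $\cC$ then comes from a fold, and $\cC\setminus\{\pm n\}\subset\cE$ by Lemma~\ref{obstruction}. This proves (1). Together with \eqref{strip} and $1<\sqrt{L/\ell_n}<n$, it also proves (2), except for the optimality of the constant.

\subsection{Real dampings}
Let the lengths be rationally independent. Since $m$ is odd, $\cC=-\cC$. The positive elements of $\cC$ are thus the real values of $m$ at the points $s\ell+\ii\theta$ with $s>0$ and $\partial_\ell m=0$. Put
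\[
h(x)\coloneqq\tanh x_1+\sum_{j\geq2}\coth x_j=m(x_1+\ii\pi/2,x_2,\dots,x_n).
\]
The function $h(s\ell)$ exceeds $n-1$, tends to $+\infty$ as $s\to0$, and tends to $n$ from below as $s\to\infty$. So its minimum $\alpha_*\in(n-1,n)$ is attained, and $\alpha_*\in\cE$.

\emph{The case $n=2$.} Let $s>0$, $\partial_\ell m=0$ and $w_1+w_2\in\R$. If $\Im w_1\neq0$, the equation $\Im\partial_\ell m=0$ gives $\ell_1\Re w_1=\ell_2\Re w_2$. We also have $\ell_1/|\sinh y_1|^2=\ell_2/|\sinh y_2|^2$. By \eqref{realpart}, this forces $\ell_1=\ell_2$, which is excluded.

So each $w_j$ is real and equals $\tanh(s\ell_j)$ or $\coth(s\ell_j)$. The equation $\partial_\ell m=0$ requires one of each kind, and becomes
\[
\sqrt{\ell_2}\sinh(s\ell_1)=\sqrt{\ell_1}\cosh(s\ell_2)\qquad\text{or}\qquad\sqrt{\ell_1}\sinh(s\ell_2)=\sqrt{\ell_2}\cosh(s\ell_1).
\]
The first equation has no solution, because $\sinh(s\ell_1)\leq(\ell_1/\ell_2)\sinh(s\ell_2)$. The second has exactly one, because $\sinh(s\ell_2)/\cosh(s\ell_1)$ increases from $0$ to $\infty$. Hence $\cE\cap\R=\{\pm\alpha_*\}$.

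Taking $s=(\ell_1\ell_2)^{-1/2}$ shows that $\alpha_*\to1$ as $\ell_1/\ell_2\to0$. This proves the optimality in (2).

\emph{The case $n\geq3$.} Let the minimum be attained at $x=s\ell$, and put $\kappa_j=\sinh(2x_j)$. The equation $\partial_\ell h(x)=0$ reads
\[
\frac{x_1\tanh x_1}{\kappa_1}=\sum_{j\geq2}\frac{x_j\coth x_j}{\kappa_j}.
\]
As $x_1\tanh x_1<x_j\coth x_j$, it follows that $1/\kappa_1>\sum_{j\geq2}1/\kappa_j$.

Let $H\subset\R^n$ be the hyperplane $\ker\dd h(x)$, which contains $\ell$. In the variables $\zeta_j=\xi_j\,\partial h/\partial x_j$, it is given by $\sum_j\zeta_j=0$, and the Hessian of $h$ at $x$ is
\[
h''[\xi]=-\kappa_1\zeta_1^2+\sum_{j\geq2}\kappa_j\zeta_j^2 .
\]
By the Cauchy--Schwarz inequality, this form is positive definite on $H$.

In particular, $h''[\ell]>0$. For small $\xi\in\C^n$, the function $\lambda\mapsto h(x+\xi+\lambda\ell)$ therefore has a unique small critical point. Its critical value $c(\xi)$ is holomorphic, is real for real $\xi$, and satisfies
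\[
c(0)=\alpha_*,\qquad\dd c(0)=\dd h(x),\qquad c''[\xi]=\min_{\lambda\in\R}h''[\xi+\lambda\ell]\quad(\xi\in\R^n).
\]
Near $0$, the set $\{\theta\in\R^n\mid\Im c(\ii\theta)=0\}$ is a smooth hypersurface with tangent space $H$. Since $n\geq3$, it contains a curve $\theta(t)$ through $0$ with tangent $\xi\in H\setminus\R\ell$. Along this curve, the values
\[
c(\ii\theta(t))=\alpha_*-\tfrac12c''[\xi]\,t^2+O(t^3),\qquad c''[\xi]>0,
\]
are real and belong to $\cC$. They cover an interval $[\alpha_*-\delta,\alpha_*]$, which lies in $\cE$ by (1). This completes the proof of Theorem~\ref{star}.\qed

\end{document}
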